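# Optimal systolic inequalities for bordered hyperbolic surfaces of characteristic −2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the largest systole of the three-holed projective plane, the two-holed torus, the two-holed Klein bottle and the one-holed non-orientable surface of genus 3, for all boundary lengths. In each case the maximal surface is unique. Since the four-holed sphere is known, this settles the problem for every bordered surface of characteristic −2. We also obtain an optimal inequality in every characteristic, for the one-sided systole of projective planes with one long boundary.

**Plan.** 1. Trace relations. 2. Teichmüller spaces and the non-separating systole. 3. Bordered surfaces of characteristic −2. 4. The one-sided systole in arbitrary characteristic.

## Introduction

The *systole* of a hyperbolic surface with geodesic boundary is the least length of a simple closed geodesic that is not a boundary component. It has a maximum once the topology and the boundary lengths are fixed. The search for such maxima was developed by Schmutz Schaller [Sc] and Bavard [Ba]; see also [G2] for bordered surfaces. Gendulphe [G1] treated the surfaces of Euler characteristic −1.

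In characteristic −2 there are five bordered surfaces. The optimal bound for the four-holed sphere, with arbitrary boundary lengths, is given by Palesi [Pal]. Huang and Norbury [HN] found the maximum for the projective plane with three cusps. We treat the four types other than the sphere, with no restriction on the boundary.

**Theorem 1.** *Let $X$ be a hyperbolic surface with boundary lengths $b_i\ge0$ and systole $s$. Put*
$$t=2\cosh(s/2),\qquad m=2\sinh(s/2),\qquad p_i=2\cosh(b_i/4).$$

* *If $X$ is a three-holed projective plane, then*
$$t^2\le p_1^2+p_2^2+p_3^2+p_1p_2p_3. \tag{I}$$
* *If $X$ is a two-holed torus, then*
$$(t-2)^2(t+1)\le p_1^2+p_2^2+t\,p_1p_2. \tag{II}$$
* *If $X$ is a two-holed Klein bottle and $b_1\le b_2$, then*
$$(t-2)^2(t+2)\le p_2^2-p_1^2+p_1m\sqrt{m^2+p_2^2}. \tag{III}$$
* *If $X$ is a one-holed connected sum of three projective planes, then*
$$t(t-2)(t^2-t-4)\le p_1^2-4+tm\sqrt{p_1^2-4+(t-2)m^2}. \tag{IV}$$

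*For each type and each choice of the $b_i$, equality holds for exactly one surface up to isometry. The same statements hold, with the same extremal surfaces, when $s$ is the least length of a non-separating simple closed geodesic.*

With three cusps, (I) is the bound $s\le2\operatorname{arcsinh}2$ of [HN]. The two-holed torus was already studied in [Sc], at least for equal boundary lengths; here (II) comes out of the same computation as (III). To our knowledge (I) with non-zero boundary is new, and (III) and (IV) are new even for cusps.

Our second result extends the projective-plane inequality of [G1] to any number of holes, provided one of them is long.

**Theorem 2.** *Fix $k\ge1$ and $b_1,\dots,b_k\ge0$. For $L>0$ define $d>0$ by*
$$\sum_{i=1}^k\operatorname{arcsinh}\frac{\cosh(b_i/4)}{\sinh d}=\frac L4 .$$
*If $L$ is large enough, the least length $s$ of a one-sided geodesic on a hyperbolic projective plane with boundary lengths $b_1,\dots,b_k,L$ satisfies the optimal inequality*
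$$\sinh(s/2)\le\cosh d\,\sinh(L/4).$$

For $k\le2$ every $L$ is allowed. For $k\ge3$ some restriction on $L$ is necessary, and our threshold is not explicit.

## Conventions

A *hole* is a geodesic boundary component, or a cusp if its length is zero. A *geodesic* is simple, closed and not a boundary component.

The *trace* of a closed curve of geodesic length $\ell$ is $2\cosh(\ell/2)$ if the curve is two-sided, and $2\sinh(\ell/2)$ if it is one-sided. This is the absolute trace of its holonomy, normalized to determinant $\pm1$. We use the same letter for a curve and its trace. The $i$-th hole has trace $P_i=p_i^2-2$. The numbers $s,t,m$ are always related as in Theorem 1, so $m^2=t^2-4$.

We write $\widehat X$ for the closed surface obtained by filling the holes. The *class* of a curve is its class in $H_1(\widehat X;\mathbb Z/2)$. A geodesic is non-separating exactly when its class is non-zero. Trace relations apply to any $\pi_1$-injective subsurface, by passing to the corresponding cover.

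## 1. Trace relations

### 1.1. Right-angled paths

Consider a closed path made of segments of lengths $h_1,\dots,h_r$. Each segment is followed by a perpendicular sidestep of signed length $\tau_i$, after which the path resumes its direction. Its holonomy is
$$\prod_{i=1}^r\begin{pmatrix}e^{h_i/2}&0\\0&e^{-h_i/2}\end{pmatrix}\begin{pmatrix}\cosh\frac{\tau_i}2&\sinh\frac{\tau_i}2\\ \sinh\frac{\tau_i}2&\cosh\frac{\tau_i}2\end{pmatrix},\tag{1.1}$$
multiplied by $\operatorname{diag}(1,-1)$ if the path is one-sided.

A one-sided path with $r=1$ therefore has trace $2\sinh(h_1/2)\cosh(\tau_1/2)$. For $r=2$ the trace is
$$2A\cosh u+2B\cosh v,\qquad \{u,v\}=\{\tfrac12(\tau_1\pm\tau_2)\},\tag{1.2}$$
where
$$(A,B)=\begin{cases}(\sinh\frac{h_1}2\sinh\frac{h_2}2,\ \cosh\frac{h_1}2\cosh\frac{h_2}2)&\text{for a two-sided path,}\\[2pt] (\sinh\frac{h_1}2\cosh\frac{h_2}2,\ \cosh\frac{h_1}2\sinh\frac{h_2}2)&\text{for a one-sided path.}\end{cases}$$

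In a pair of pants with boundary lengths $\ell,\ell,b$, the distance $h$ between the first two boundaries satisfies
$$\sinh(h/2)\sinh(\ell/2)=\cosh(b/4).\tag{1.3}$$
Finally, the numbers $x=2\cosh\alpha$, $y=2\cosh\beta$ and $z=2\cosh(\alpha\pm\beta)$ satisfy
$$x^2+y^2+z^2-xyz=4.\tag{1.4}$$

### 1.2. Surfaces of characteristic −1

The following facts are known; see [Sc], [G1], [No] and [Go].

**(T)** In a one-holed torus of boundary trace $K$, three geodesics $x,y,z$ crossing pairwise once satisfy $K=xyz-x^2-y^2-z^2+2$. If all geodesics have length at least $s$, Schmutz Schaller's inequality reads
$$K+2\ge(t-2)^2(t+1).$$
For $t>3$, equality is attained by the *equilateral* torus $x=y=z=t$. This torus has a reflection symmetry. It also has an isometry of order 6 that turns the boundary by a sixth of its length and permutes $x,y,z$ cyclically.

**(P)** A two-holed projective plane of boundary traces $K_1,K_2$ has exactly two geodesics $a,a'$. They are one-sided, they cross once, and $aa'=K_1+K_2$. A neighbourhood of two one-sided curves crossing once is a surface of this type.

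**(K)** A one-holed Klein bottle of boundary trace $K$ has one two-sided geodesic $\nu$. Its one-sided geodesics form a sequence $(a_j)_{j\in\mathbb Z}$, shifted by the Dehn twist along $\nu$. Two of them are disjoint exactly when they are consecutive.

Let $\ell$ be the length of $\nu$. By §1.1,
$$a_j=2\sqrt{\frac{K+2}{\nu^2-4}}\,\cosh\frac{\tau+j\ell}2$$
for some $\tau$. Hence
$$a_{j-1}+a_{j+1}=\nu a_j,\qquad K+2=\nu a_ja_{j+1}-a_j^2-a_{j+1}^2,\qquad \min_j a_j^2\le\frac{K+2}{\nu-2}.$$
If all geodesics have length at least $s$, it follows that $K+2\ge(t-2)^2(t+2)$.

**Remark.** The last inequality is an equality when $\tau=\ell/2$ and $\ell=s$ is also the length of $a_0$. The optimal bound for the one-holed Klein bottle is thus
$$\sinh^2(s/2)\le\cosh(b_1/4)\cosh(s/4).$$
This agrees with the equation found for the edge $A_3$ in [G1, §4.3]. It corrects the closed formula $\cosh s\le\cosh(b_1/4)+1$ printed in the arXiv version of that paper.

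### 1.3. The three-holed projective plane

Let $X$ be a three-holed projective plane. Two one-sided geodesics crossing once cut $\widehat X$ into two discs, each containing a hole. One of the discs contains exactly one hole, and we say that the pair *isolates* that hole.

The relation below is the Markoff quad relation of [HN] and [MP]. We include a proof to fix its signs.

**Lemma 1.1.** *At most four one-sided geodesics of $X$ cross pairwise once. If $a,b,c,d$ do so, the holes can be numbered so that $\{b,c\}$, $\{c,a\}$, $\{a,b\}$ isolate holes $1,2,3$ respectively. Complementary pairs isolate the same hole, and*
$$\begin{aligned}abcd={}&a^2+b^2+c^2+d^2+P_1(bc+ad)+P_2(ca+bd)+P_3(ab+cd)\\&+P_1P_2P_3+4-P_1^2-P_2^2-P_3^2.\end{aligned}\tag{1.5}$$
*These seven traces determine $X$.*

*Proof.* In $H_1(X;\mathbb Z/2)$ the holes are the non-zero elements of a subgroup of order 4, and the one-sided curves lie in the other coset. The sum of a pair is the hole it isolates. This proves the assertions preceding (1.5). It also shows that $a,b,c,d$ sum to zero in $H_1(X;\mathbb Z/2)$.

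Put the four curves in general position. They cut $\widehat X$ as four lines do, into four triangles and three quadrilaterals, and every edge separates a triangle from a quadrilateral. Their sum bounds in $X$, so the holes all lie in regions of the same kind. No two holes share a region, since each hole is isolated by some pair. If the holes lie in triangles, push one curve across the empty triangle; this turns the other three triangles into quadrilaterals. We may therefore assume that there is one hole in each quadrilateral.

Shrink the triangle bounded by $a,b,c$ to a base point. We obtain a basis $A,B,C$ of $\pi_1X$ in which the four curves are $A,B,C,ABC$ and the holes are $BC,CA,AB$. Represent $A,B,C$ by matrices of determinant $-1$ and positive trace.

If $U,V$ are two of the four curves, based at their crossing point, then
$$\operatorname{tr}UV-\operatorname{tr}UV^{-1}=\operatorname{tr}U\operatorname{tr}V.$$
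By (P) we also have $|\operatorname{tr}UV|+|\operatorname{tr}UV^{-1}|=|\operatorname{tr}U\operatorname{tr}V|$. So $\operatorname{tr}UV$ has the sign of $\operatorname{tr}U\operatorname{tr}V$, and $\operatorname{tr}UV^{-1}$ has the opposite sign. Thus $BC,CA,AB$ have positive traces. Taking $(U,V)=(ABC,A)$ then gives $\operatorname{tr}ABC=-d$.

Fricke's relation [Go], applied to $iA,iB,iC$, says that $D=\operatorname{tr}ABC$ satisfies
$$\begin{aligned}D^2&+(abc-aP_1-bP_2-cP_3)D+a^2+b^2+c^2\\&+bcP_1+caP_2+abP_3+P_1P_2P_3+4-\textstyle\sum P_i^2=0.\end{aligned}$$
This is (1.5). The seven signed traces determine the holonomy up to conjugacy. ∎

## 2. Teichmüller spaces and the non-separating systole

In this section $X$ has $n\ge1$ holes of fixed lengths and $\widehat X$ is not a sphere. The Teichmüller space $\mathcal T$ has dimension $N=-3\chi(X)-n$. Let $\operatorname{sys}^*(X)$ be the least length of a non-separating geodesic. We call a non-separating geodesic of this length *minimal*.

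**Lemma 2.1.** *Two minimal geodesics meet at most once. Their number of intersections is therefore given by the mod 2 intersection form.*

*Proof.* A closed curve of non-zero class with a corner is longer than $\operatorname{sys}^*$: shorten it, then split it at its self-intersections.

Suppose that two common points divide minimal geodesics into arcs $\alpha_1,\alpha_2$ and $\beta_1,\beta_2$, where $\alpha_1$ and $\beta_1$ are the shorter arcs. Then $\alpha_1\cup\beta_1$ must have class zero. So $\alpha_1\cup\beta_2$ and $\alpha_2\cup\beta_1$ have non-zero classes. They have corners and total length $2\operatorname{sys}^*$, which is impossible. ∎

We shall use Thurston's strip deformations (see [PT], and also [Par1]). Insert a strip along a simple orthogeodesic with both ends on one boundary component. This lengthens that component, by any desired amount, and leaves the other boundary lengths unchanged. No closed geodesic gets shorter, and those crossing the arc get longer to first order.

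**Lemma 2.2.** *The function $\operatorname{sys}^*$ attains its maximum on $\mathcal T$.*

*Proof.* Every pants decomposition contains a non-separating curve, so Bers' theorem [Bu] bounds $\operatorname{sys}^*$ by a constant $C$. Choose $\varepsilon<\sup\operatorname{sys}^*$ so small that geodesics of length at most $\varepsilon$ are disjoint, and that every geodesic crossing one of them is longer than $C$.

Suppose $\operatorname{sys}^*(X)>\varepsilon$. Cut $X$ along its geodesics shorter than $\varepsilon$, which are all separating. Lengthen the new boundaries to $\varepsilon$ with strips, and reglue. The systole is now at least $\varepsilon$, and $\operatorname{sys}^*$ has not decreased. Mumford's compactness theorem concludes the proof. ∎

A surface attaining this maximum is called *maximal*. The next statement adapts to our setting the Voronoi-type criterion of [Sc] and [Ba].

**Proposition 2.3.** *A maximal surface has at least $N+1$ minimal geodesics. If it has exactly $N+1$, the differentials of any $N$ of their traces are linearly independent.*

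*Proof.* If either assertion fails at a maximal surface $X$, there is a tangent vector $\xi\ne0$ on which all these differentials are non-negative.

Take shear coordinates for an ideal triangulation, choosing a local orientation along each edge. They identify $\mathcal T$ with an affine space. Every holonomy is a product of matrices
$$\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad\begin{pmatrix}e^{\pm x/2}&0\\0&e^{\mp x/2}\end{pmatrix},$$
where $x$ is a shear. Each trace is thus a sum of exponentials of linear forms, and so is convex and analytic (compare [BBFS]).

The traces of the minimal geodesics of $X$ are therefore non-decreasing along $X+r\xi$, $r\ge0$. For small $r>0$ the surface $X'=X+r\xi$ is again maximal. Its minimal geodesics have constant traces between $X$ and $X'$, hence on the whole line. The total length of a filling system is proper on $\mathcal T$ ([Ke], through the orientation cover), so these geodesics do not fill. There is consequently a geodesic $c$ that none of them crosses transversally.

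Cut $X'$ along $c$. Each minimal geodesic other than $c$ crosses a simple orthogeodesic with both ends on the same copy of $c$. Add the infinitesimal strip deformations along such arcs, using at least one arc for each copy of $c$. If there are two copies, choose positive weights so that they lengthen at the same rate. After regluing, all minimal geodesics lengthen. This contradicts the maximality of $X'$. ∎

## 3. Bordered surfaces of characteristic −2

Each of (I)–(IV) is equivalent to $t\le t_0$, where $t_0$ is the only value in $(2,\infty)$ giving equality. This is clear for (I). For (II), (III) and (IV), divide by $t$, $m^2$ and $tm^2\sqrt{t-2}$ respectively. The right sides become non-increasing in $t$. The left sides become the increasing functions
$$t^2-3t+\frac4t,\qquad t-2,\qquad w-\frac1{2w}-\frac{w}{2(w^2+4)}\quad(w=\sqrt{t-2}).$$
All four inequalities are strict at $t=4$, so $t_0>4$.

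In §§3.1–3.3, $s$ denotes $\operatorname{sys}^*$. We show that the maximal surface is unique and has $t=t_0$. Separating geodesics are considered in §3.4.

### 3.1. The projective plane with three holes

Here $N=3$. By Proposition 2.3 and Lemma 2.1, a maximal surface has four one-sided minimal geodesics crossing pairwise once. With $a=b=c=d=m$, relation (1.5) becomes
$$(m^2-2-P_1-P_2-P_3)^2=(P_1+2)(P_2+2)(P_3+2),$$
that is,
$$t^2=p_1^2+p_2^2+p_3^2\pm p_1p_2p_3.$$

Let $p_3$ be the largest of the $p_i$. Then $p_1^2+p_2^2\le p_1p_2p_3$, so the minus sign would give $t^2\le p_3^2$. But (P), applied to a pair isolating hole 3, gives $m^2>P_3$, hence $t^2>p_3^2$. So $t=t_0$, and uniqueness follows from Lemma 1.1.

### 3.2. The torus and the Klein bottle with two holes

Here $N=4$, so a maximal surface $X$ has at least five minimal geodesics.

**Lemma 3.1.** *Two minimal geodesics $\nu_1,\nu_2$ cut $X$ into two pairs of pants, each bounded by $\nu_1$, $\nu_2$ and one hole. Every other minimal geodesic crosses $\nu_1$ once and $\nu_2$ once.*

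*Proof.* Two-sided minimal geodesics of the same class are disjoint, hence parallel in $\widehat X$. Each annulus between them contains a hole. So a class contains at most two of them, and two of them cut $X$ as stated. The torus has only three non-zero classes, which settles that case.

The Klein bottle has one non-zero two-sided class and two one-sided classes. The one-sided classes have intersection 0 with each other and 1 with the two-sided class.

Let $a,a'$ be minimal geodesics in the same one-sided class. They cross once. The complement of their neighbourhood in $\widehat X$ is a disc and a Möbius band. The disc contains a hole because $a\ne a'$. So does the Möbius band: otherwise its core $c$ would give it a boundary of trace $c^2+2>m^2=aa'$, contrary to (P). Thus $a$ and $a'$ differ in $H_1(X;\mathbb Z/2)$ by the non-zero class of a hole. It follows that each one-sided class contains at most two minimal geodesics.

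If there are at most three one-sided minimal geodesics, there are two two-sided ones, as required. Otherwise there are two disjoint pairs $a,a'$ and $c,c'$. They span two two-holed projective planes with a common boundary $\sigma$. By (P), up to numbering the holes,
$$aa'-P_1=\sigma=cc'-P_2$$
throughout $\mathcal T$. The four differentials are dependent, so Proposition 2.3 gives at least six minimal geodesics. Again two of them are two-sided. ∎

Let $h_i$ be the distance from $\nu_1$ to $\nu_2$ in the pants containing hole $i$. By (1.3), $\sinh(h_i/2)=p_i/m$. The curves crossing each $\nu_j$ once are right-angled paths with $r=2$. Their sidesteps $(\tau_1,\tau_2)$ range over a translate of $(s\mathbb Z)^2$, which records the two twist parameters. Their traces are given by (1.2), with the following values, where $T$ denotes the least of these traces.

| | $T$ | $m^2A$ | $m^2(B^2-A^2)$ |
|---|---|---|---|
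| torus | $t$ | $p_1p_2$ | $m^2+p_1^2+p_2^2$ |
| Klein bottle | $m$ | $p_1\sqrt{m^2+p_2^2}$ | $p_2^2-p_1^2$ |

In both cases $A\le B$.

The point $(u,v)$ ranges over $\Lambda\cup\Lambda'$, where $\Lambda$ is a translate of $(s\mathbb Z)^2$ and $\Lambda'=\Lambda+(s/2,s/2)$. The points minimizing (1.2) on $\Lambda$ have $(|u|,|v|)=(u_0,v_0)\in[0,s/2]^2$. Those on $\Lambda'$ have $(|u|,|v|)=(s/2-u_0,s/2-v_0)$. On either set there are $2^j$ minimizers, where $j$ is the number of these coordinates equal to $s/2$.

By Lemma 3.1 the value $T$ is attained at least three times. It must then be attained on both sets, because four minimizers on one set would put the better point $(0,0)$ in the other. We may therefore assume $u_0=s/2$ or $v_0=s/2$.

If $v_0=s/2$, equality of the two minima gives
$$B(t-2)=2A\bigl(\cosh(s/2-u_0)-\cosh u_0\bigr)\le A(t-2).$$
This forces $A=B$ and $u_0=0$, and exchanging $\Lambda$ with $\Lambda'$ brings us to the case $u_0=s/2$. So in all cases
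$$T=At+2B\cosh v_0=2A+2B\cosh(s/2-v_0).\tag{3.1}$$

Eliminating $v_0$ with (1.4) gives
$$(T-At)^2+(T-2A)^2-t(T-At)(T-2A)+m^2B^2=0,$$
or equivalently
$$(t-2)T^2=m^2(TA+B^2-A^2).$$
By the table, this is equality in (II) or (III). So $t=t_0$. Equation (3.1) then determines $v_0$, and hence the twists up to a simultaneous change of sign. That change does not alter the isometry class, so the maximal surface is unique.

### 3.3. The non-orientable surface of genus 3 with one hole

Here $N=5$, and we write $P$ for the trace of the hole. View $\widehat X$ as a torus with a cross-cap. Its seven non-zero classes are the class $e$ of the cross-cap, the three classes $g_i$ of the torus, and the three classes $g_i+e$. We have $e\cdot e=1$, $e\cdot g_i=g_i\cdot g_i=0$, and $g_i\cdot g_j=1$ for $i\ne j$.

**Lemma 3.2.** *If $t>4$, distinct minimal geodesics have distinct classes.*

*Proof.* Two two-sided minimal geodesics of the same class are disjoint, and they cut $X$ into two pieces of characteristic −1. The piece without the hole is a two-holed projective plane. Then (P) gives $m^2\le2t$, which is false for $t>4$.

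Two one-sided minimal geodesics of the same class cross once. The boundary curves $K_1,K_2$ of their neighbourhood both separate, and $K_1+K_2=m^2$. One of them, say $K_1$, bounds a piece without the hole. This piece is a Möbius band, a one-holed torus or a one-holed Klein bottle. In the first case $K_1\ge m^2+2$. In the other two, (T) and (K) give
$$K_1+K_2\ge K_1+2\ge(t-2)^2(t+1)>m^2.$$
Each case is a contradiction. ∎

A *chain* is a set of four minimal geodesics $\gamma_1,\gamma_2,\gamma_1',\gamma_2'$ of classes $g_1,g_2,g_1+e,g_2+e$, for some numbering of the $g_i$.

A chain has a standard position. Cutting $\widehat X$ along $\gamma_1\cup\gamma_2$ leaves a Möbius band. In it $\gamma_1'$ and $\gamma_2'$ are disjoint arcs with linked endpoints, so they are two fibres. We can therefore identify $\widehat X$ with $\mathbb R^2/\mathbb Z^2$ blown up at the origin $o$, with exceptional curve $E$, in such a way that:

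* $\gamma_1$ and $\gamma_2$ are a horizontal and a vertical line avoiding $o$;
* $\gamma_1'$ and $\gamma_2'$ are the horizontal and the vertical line through $o$.

The complement of the chain consists of two discs, exchanged by a reflection. So we may place the hole at the point of $E$ of slope 1.

We name six further curves:

* $\omega,\omega'$ are obtained by pushing $E$ to either side of the hole;
* $y,y'$ are obtained in the same way from the line of slope 1 through $o$;
* $z$ is a line of slope 1 avoiding $o$;
* $c$ is the line of slope $-1$ through $o$.

All six are non-separating, and only $z$ is two-sided. Define
$$Y(x)=\sqrt{P-2+m^2x},\qquad F(x)=Y(x)^2+m(x+2)Y(x)-x^2-tm^2x+m^2,$$
and define $x_1$ by $Y(x_1)=(t-1)m$. Substitution gives
$$F(t-2)=P-2+tm\sqrt{P-2+(t-2)m^2}-t(t-2)(t^2-t-4).\tag{3.2}$$
Thus (IV) says that $F(t-2)\ge0$.

**Lemma 3.3.** *If $X$ has a chain, then $x=z-2$ satisfies*
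$$t-2\le x\le x_1\le(t-1)^2\qquad\text{and}\qquad F(x)=(\omega-m)(\omega'-m)\ge0.$$

*Proof.* The images of $\gamma_2'$ under the two opposite Dehn twists along $\gamma_1$ are $c$ and one of $y,y'$. The images of $\gamma_1'$ under the twists along $\gamma_2$ are $c$ and the other one. Apply (K) to neighbourhoods of $\gamma_1\cup\gamma_2'$ and of $\gamma_2\cup\gamma_1'$. As traces,
$$y=y'=tm-c\le(t-1)m.$$

The curves $y,y'$ span a two-holed projective plane bounded by the hole and a geodesic $\sigma$. The other side of $\sigma$ is a one-holed Klein bottle containing $z,\gamma_1',\gamma_2'$. By (P) and (K),
$$y^2=P+\sigma=P-2+m^2x.$$
So $y=Y(x)$. Together with $z\ge t$ and $P\ge2$, this gives the stated bounds on $x$ and $x_1$.

Likewise, $\omega,\omega'$ span a two-holed projective plane whose complement is the one-holed torus containing $\gamma_1,\gamma_2,z$. By (P) and (T),
$$\omega\omega'=P+t^2x+2-z^2=y^2-x^2.\tag{3.3}$$

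Now cut $X$ along $z$. The result is a three-holed projective plane of boundary traces $P,z,z$. The curves $\omega,\omega',y,y'$ cross pairwise once in it, and $\{\omega,\omega'\}$ isolates the original hole. Relation (1.5) rearranges to
$$(\omega+\omega'+zy)^2=(y^2+2-P)(\omega\omega'+z^2-P-2)=m^2x\cdot t^2x.$$
Hence $\omega+\omega'=tmx-(x+2)y$. With (3.3) this gives $(\omega-m)(\omega'-m)=F(x)$, and both factors are non-negative. ∎

**Lemma 3.4.** *Let $t>4$ and $x_1\ge t-2$. If $F(t-2)\le0$, then $F<0$ on $(t-2,x_1]$.*

*Proof.* On $[t-2,x_1]$ we have $x>2$, $Y^2\ge m^2x$ and $Y\le(t-1)m$. Therefore
$$F''=-2+\frac{m^3}{Y}\Bigl(1-\frac{m^2(x+2)}{4Y^2}\Bigr)>-2+\frac{m^2}{2(t-1)}>0.$$
By convexity it suffices to show that $F(x_1)<0$.

We compute $F(x_1)=m^2(t^2-x_1)-x_1^2$. Suppose this is non-negative. Then $x_1\le\xi$, where $\xi$ is the positive root of $\xi^2=m^2(t^2-\xi)$. Put $q=(t-2)(t+1)/(t+2)$. Substituting $P-2=m^2((t-1)^2-x_1)$ in (3.2) gives
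$$F(t-2)/m^2=t\sqrt{t^2-t-1-x_1}-(x_1-q-2).\tag{3.4}$$
The equation of $\xi$ yields
$$t^2(t^2-t-1-\xi)-(\xi-q-2)^2=q(2\xi-t^2-q).\tag{3.5}$$
For $\zeta=(t^2+t-2)/2$ we have
$$m^2(t^2-\zeta)-\zeta^2=\tfrac14(t+2)\bigl((t-1)(t-2)(t-3)-4\bigr)>0.$$
Hence $2\xi>2\zeta>t^2+q$, and (3.5) is positive.

The right side of (3.4) is thus positive at $x_1=\xi$. It is decreasing in $x_1$, so $F(t-2)>0$, contrary to the hypothesis. ∎

We now construct the extremal surface.

**Proposition 3.5.** *For every $P_0\ge2$ there is a surface of boundary trace $P_0$ for which $\operatorname{sys}^*$ gives equality in (IV).*

*Proof.* Fix $t>4$ giving equality in (IV) for $P_0$, and the corresponding $s$ and $m$. Let $\mathbb T$ be the equilateral torus with geodesics $\gamma_1,\gamma_2,\gamma_3$ of trace $t$. Let $\lambda$ be its boundary length.

For $P\ge P_0$, take the pants with a hole of trace $P$ and boundaries of lengths $\lambda$ and $2s$. Identify antipodal points on the last boundary. This gives a two-holed projective plane $M_P$ with a geodesic $\omega$ of trace $m$. By (P) and (T), its other geodesic has trace at least $(t-2)^2(t+1)/m>m$. Glue $M_P$ to $\mathbb T$.

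Let $\mathcal F$ be the family of geodesics made of one arc in $\mathbb T$, disjoint from some $\gamma_i$, and one arc in $M_P$, crossing $\omega$ once. Cutting along $\omega$ shows that the second arc is unique up to isotopy. For the first there are six oriented choices, permuted cyclically by the rotation of $\mathbb T$.

In (1.2), twisting along $\partial\mathbb T$ translates one of $u,v$ at unit speed and fixes the other. So, for a suitable origin of the twist parameter $\theta$, the traces of the members of $\mathcal F$ are
$$\alpha+\beta\cosh(\theta+j\lambda/6),\qquad j\in\mathbb Z,\tag{3.6}$$
with $\beta>0$. Consecutive members avoid different $\gamma_i$. Let $X_P$ be the surface with $\theta=\lambda/12$. It depends continuously on $P$, and $\mathcal F$ has exactly two shortest members on it, which are consecutive.

As $P\to\infty$, the distance from $\partial\mathbb T$ to $\omega$ tends to infinity. So does the length of the simple orthogeodesic from $\partial\mathbb T$ to itself in the pants. All geodesics crossing $\partial\mathbb T$ become uniformly long, so $\operatorname{sys}^*(X_P)=s$ for large $P$. The set of $P\ge P_0$ with this property is closed.

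Suppose its complement is non-empty, and let $P_*>P_0$ be the supremum of the complement. Near $P_*$ only finitely many geodesics can have length at most $s$. So $X_{P_*}$ has a minimal geodesic other than $\gamma_1,\gamma_2,\gamma_3,\omega$. By Lemma 3.2 its class is some $g_i+e$. By Lemma 2.1 it avoids $\gamma_i$ and crosses $\omega$ and the other two $\gamma_j$ once each. It therefore belongs to $\mathcal F$.

Both shortest members of $\mathcal F$ are then minimal, and they form a chain with two of the $\gamma_i$. For this chain $z$ equals $t$ or $t^2-t$, by (T). The second value is excluded by Lemma 3.3, since $t^2-t-2>(t-1)^2$. So $z=t$ and $\omega=m$, and Lemma 3.3 gives $F(t-2)=0$ at $P_*$.

But (3.2) is strictly increasing in $P$ and vanishes at $P_0$. This contradiction shows that $\operatorname{sys}^*(X_{P_0})=s$. ∎

Now let $X$ be maximal. By Proposition 3.5 we have $t\ge t_0>4$, so $F(t-2)\le0$. By Proposition 2.3 and Lemma 3.2, at least six of the seven classes contain a minimal geodesic. Hence $X$ has a chain. Lemmas 3.3 and 3.4 force $x=t-2$ and $F(t-2)=0$, so $t=t_0$.

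Moreover $z=t$, and one of $\omega,\omega'$ equals $m$. Thus $X$ is obtained by gluing $\mathbb T$ and $M_P$; the reflection of $\mathbb T$ makes the orientation of the gluing immaterial. The curves $\gamma_1',\gamma_2'$ are two shortest members of $\mathcal F$. By (3.6), $\theta\equiv\lambda/12$ modulo $\lambda/6$. Hence $X$ is isometric to $X_P$.

### 3.4. Separating geodesics

The systole is at most $\operatorname{sys}^*$. To finish the proof of Theorem 1, it remains to check that the two agree on each maximal surface. (For a result of this kind on closed and once-punctured orientable surfaces, see [Par2].)

A separating geodesic $\sigma$ cuts $X$ into two pieces of characteristic −1. If one piece is a one-holed torus or Klein bottle, then (T) or (K) gives
$$\sigma+2\ge(t-2)^2(t+1)>t+2.$$

Otherwise we are in case (I) or (III), and one piece is a projective plane bounded by $\sigma$ and a hole $i$. In case (III) we may take $i=1$. We claim that $p_i<t-2$. In case (I) this follows from $t^2\ge p_i^2+4p_i+8$. In case (III) it follows on dividing the equality by $m^2$. Then (P) gives
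$$\sigma\ge m^2-P_i=t^2-2-p_i^2>4t-6>t.$$

Every separating geodesic is therefore longer than $s$, and Theorem 1 is proved. ∎

## 4. The one-sided systole in arbitrary characteristic

On a projective plane with holes, the non-separating geodesics are the one-sided ones. So Theorem 2 concerns $\operatorname{sys}^*$. Let $\partial$ be the boundary of length $L$, and define $s_0$ by
$$\sinh(s_0/2)=\cosh d\,\sinh(L/4).$$

Call a non-separating simple orthogeodesic from $\partial$ to itself a *rung*. Suppose a rung has length $2\delta$, and that its feet divide $\partial$ into arcs of lengths $L/2\pm\sigma$. By §1.1, closing the rung with either arc gives a one-sided geodesic whose length $\ell$ satisfies
$$\sinh(\ell/2)=\cosh\delta\,\sinh(L/4\pm\sigma/2).\tag{4.1}$$

### 4.1. The model surface

Define $u_i$ by $\cosh(b_i/4)=\sinh d\,\sinh(u_i/2)$. Four right-angled pentagons form a *holed rectangle*, with sides $2d,u_i,2d,u_i$ and a hole of length $b_i$. Glue these $k$ rectangles cyclically along their sides of length $2d$, so as to form a Möbius band. Its boundary has length $2\sum u_i=L$.

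The band has a reflection in its midline, and every point of the midline lies at distance at least $d$ from $\partial$. The quotient is an annulus with a geodesic boundary of length $L/2$. A one-sided curve meets the midline, and its image winds an odd number of times around the annulus. Its length $\ell$ therefore satisfies $\sinh(\ell/2)\ge\cosh d\,\sinh(L/4)$. By (4.1), equality holds for $2k$ geodesics. So $\operatorname{sys}^*=s_0$ on this surface.

For $k=1$ the model is maximal by (P). For $k=2$ it is maximal by the computation of §3.1, which used only the presence of four minimal geodesics. This proves Theorem 2 for $k\le2$ and every $L$.

### 4.2. Maximality

Let $k\ge3$, and let $X$ be maximal, with $s=\operatorname{sys}^*(X)\ge s_0$. We let $L\to\infty$; implied constants depend only on $k$ and the $b_i$. The definitions give
$$L/2=2k\log(1/d)+O(1),\qquad s_0=L/2+d^2+o(d^2).\tag{4.2}$$
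By (4.1), every rung of $X$ has $\delta\ge d$.

Take the thick–thin decomposition of the double of $X$, for a small constant depending only on the $b_i$, and restrict it to $X$. The thick components are bounded in number and in diameter. The thin components are neighbourhoods of cusps, collars of short two-sided geodesics, and strips around short orthogeodesics from $\partial$ to itself. The strip around an arc of length $2\delta$ has length $2\log(1/\delta)+O(1)$.

Suppose that $j$ of the strips surround rungs, of lengths $2\delta_1,\dots,2\delta_j$. Each piece between consecutive rungs contains a hole, so $j\le k$. All other thin components are separating or peripheral. Hence some one-sided closed curve runs once through each of these $j$ strips and has bounded length elsewhere. So
$$L/2\le s\le\sum_{i\le j}2\log(1/\delta_i)+O(1).$$
With (4.2) and $\delta_i\ge d$, this forces $j=k$ and $\delta_i=O(d)$ for large $L$. The rungs thus cut $X$ into $k$ holed rectangles. By (4.1), their offsets satisfy $\sigma_i=O(d^2)$.

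A minimal geodesic crosses each rung an odd number of times. By the last bound on $s$, it crosses each exactly once. In each rectangle it passes on one side of the hole. It is therefore homotopic to a path that follows $\partial$ and changes sides along a set $J$ of rungs, with $|J|$ odd.

The boundary segments of such a path have lengths $w_r\to\infty$, with sum $W=L/2+\sum_{i\in J}\pm\sigma_i$. By (1.1) its trace is
$$e^{W/2}\prod_{i\in J}\cosh\delta_i\cdot\bigl(1+O(d^2e^{-\min w_r})+O(e^{-W})\bigr).$$
Both error terms are $o(d^2)$, so the length of the geodesic is
$$L/2+\sum_{i\in J}(\delta_i^2\pm\sigma_i)+o(d^2).$$

The case $|J|=1$ shows that each number $\delta_i^2\pm\sigma_i$ is at least $s-L/2-o(d^2)$. By (4.2), $s-L/2\ge d^2-o(d^2)$. Curves with $|J|\ge3$ are therefore longer than $s$ when $L$ is large.

The minimal geodesics are thus among the $2k$ curves given by (4.1). Since $N=2k-1$, Proposition 2.3 shows that all $2k$ are minimal. So every $\sigma_i$ vanishes, and the $\delta_i$ have a common value $\delta$.

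Opposite sides of each holed rectangle are then equal. A holed rectangle is determined by its side lengths, so each one is symmetric and splits into four pentagons as in §4.1. Adding the sides on $\partial$ gives $\delta=d$. Hence $X$ is a model surface, for some cyclic order of the holes, and $s=s_0$. This proves Theorem 2. ∎

**Remark.** For $k\ge3$ the inequality cannot hold for all boundary lengths. Fix $L,b_2,\dots,b_k$ and let $b_1\to\infty$. The bound of Theorem 2 would read $\sinh(s/2)\le\cosh(b_1/4)+O(1)$. On the model built with hole 1 as its long boundary, however, $\sinh(s/2)-\cosh(b_1/4)$ has order $e^{b_1/4-b_1/(2k)}$, which tends to infinity.

## References

[Ba] C. Bavard, *Systole et invariant d'Hermite*, J. Reine Angew. Math. 482 (1997).

[BBFS] M. Bestvina, K. Bromberg, K. Fujiwara, J. Souto, *Shearing coordinates and convexity of length functions on Teichmüller space*, arXiv:0902.0829.

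[Bu] P. Buser, *Geometry and Spectra of Compact Riemann Surfaces*, Birkhäuser, 1992.

[G1] M. Gendulphe, *Paysage systolique des surfaces hyperboliques compactes de caractéristique −1*, arXiv:math/0508036.

[G2] M. Gendulphe, *Découpages et inégalités systoliques pour les surfaces hyperboliques à bord*, Geom. Dedicata 142 (2009).

[Go] W. Goldman, *Trace coordinates on Fricke spaces of some simple hyperbolic surfaces*, Handbook of Teichmüller Theory II, EMS, 2009.

[HN] Y. Huang, P. Norbury, *Simple geodesics and Markoff quads*, arXiv:1312.7089.

[Ke] S. Kerckhoff, *The Nielsen realization problem*, Ann. of Math. 117 (1983).

[MP] S. Maloni, F. Palesi, *On the character variety of the three-holed projective plane*, Conform. Geom. Dyn. 24 (2020).

[No] P. Norbury, *Lengths of geodesics on non-orientable hyperbolic surfaces*, Geom. Dedicata 134 (2008).

[Pal] F. Palesi, *Trace systoles and sink constants*, arXiv:2201.09088.

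[Par1] H. Parlier, *Lengths of geodesics on Riemann surfaces with boundary*, Ann. Acad. Sci. Fenn. Math. 30 (2005).

[Par2] H. Parlier, *The homology systole of hyperbolic Riemann surfaces*, arXiv:1010.0358.

[PT] A. Papadopoulos, G. Théret, *Shortening all the simple closed geodesics on surfaces with boundary*, arXiv:0905.4661.

[Sc] P. Schmutz, *Riemann surfaces with shortest geodesic of maximal length*, Geom. Funct. Anal. 3 (1993).
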